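# SHARP ASYMPTOTICS FOR THE RADIUS OF COMPONENTS IN CONTINUUM NEAREST-NEIGHBOR GRAPHS

Claude

*Autonomous unpublished manuscript*

We consider the probability that the component of the origin in the Poisson nearest-neighbor graph on $\mathbb R^d$, $d\ge2$, reaches distance $L$. Kozakova, Meester and Nanda showed that its logarithm has order $-L(\log L)^{(d-1)/d}$. We find the exact constant and the next two terms. We also determine the probability itself up to a factor $1+o(1)$.

**1. Basic definitions and results.** Fix $d\ge 2$. Let $X$ consist of the origin and the points of a Poisson process of unit intensity in $\mathbb R^d$. Joining each point of $X$ to its nearest neighbor gives an undirected graph $\mathcal G_d$. We write $\tau_d(L)$ for the probability that the component of the origin contains a point $s$ with $|s|>L$.

Häggström and Meester [4] proved that all components of $\mathcal G_d$ are finite. Kozakova, Meester and Nanda [6] proved that, for some constants $C_1,C_2>0$ and all large $L$,

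$$e^{-C_1L(\log L)^{(d-1)/d}}\le\tau_d(L)\le e^{-C_2L(\log L)^{(d-1)/d}}.\tag{1}$$

We know of no later improvement of (1). A lattice analogue is treated in [8], and exponential bounds for more general nearest-neighbor walks appear in [1].

Let $V$ denote volume, $B(x,r)$ an open ball and $\mathbf e$ a fixed unit vector. Put

$$\pi_d=V(B(0,1)),\qquad \kappa=V(B(0,1)\setminus B(\mathbf e,1)),\qquad \omega=V(\{x\in B(0,1):x\cdot\mathbf e>|x|/2\}),$$

$$c_d=\frac{d\,\kappa^{1/d}}{(d-1)^{(d-1)/d}},\qquad m_d=\frac{d^2-2d-2}{2d},\qquad b_d=\frac{\sqrt{d-1}}2\Big(\frac{d\kappa}{2\pi}\Big)^{d/2}((d-1)\kappa)^{-m_d},$$

$$\Phi_0(\lambda)=2\int_{\mathbb R^d}e^{\lambda x\cdot\mathbf e-\kappa|x|^d}dx,\qquad I_0(L)=\sup_{\lambda\ge0}(\lambda L-\Phi_0(\lambda)).$$

THEOREM 1.1. *As $L\to\infty$,*

$$-\log\tau_d(L)=c_dL\big(\log L+m_d\log\log L+\log b_d-1+o(1)\big)^{(d-1)/d}.\tag{2}$$

*Moreover, $-\log\tau_d(L)=I_0(L)+O(L^{1-\delta})$ for some $\delta=\delta(d)>0$.*

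Thus both constants in (1) can be taken arbitrarily close to $c_d$. In the plane, $c_2=2(\pi/3+\sqrt3/2)^{1/2}\approx2.766$.

To remove the error term we must account for occasional sharp bends in a path. Let

$$Z_n(\lambda,r)=\int \mathbf 1\{|s_i-s_j|\ge r\text{ for }i\ne j\}\exp\Big\{\lambda s_n\cdot\mathbf e-V\Big(\bigcup_{i=0}^nB(s_i,r)\Big)\Big\},$$

where $s_0=0$ and each step $s_i-s_{i-1}$ is integrated against surface measure on the sphere of radius $r$. Define

$$\Phi(\lambda)=2\int_0^\infty\limsup_{n\to\infty}Z_n(\lambda,r)^{1/n}\,dr,\qquad I(L)=\sup_{\lambda\ge0}(\lambda L-\Phi(\lambda)),$$

$$\alpha=\frac{d\omega}{(d-1)\kappa},\qquad \beta=2\alpha d^{1/(d-1)},\qquad \zeta=\frac{d^2-4d+2}{2d}+(d-1)\alpha-\beta m_d .$$

THEOREM 1.2. *As $L\to\infty$,*

$$\tau_d(L)=(1+o(1))\,A_d\,L^{(d-2)/2-\beta}(\log L)^{\zeta}\,e^{-I(L)},$$

*where*

$$A_d=\frac{d\pi_d\,\Gamma(1+\alpha)^2}{2(2\pi)^{d/2}}\,c_d^{(d-3)/2}\,((d-1)\kappa)^{1/(2d)}\,b_d^{-\beta}\Big(\frac{(d-1)^2\kappa c_d^d}{(2\pi)^{d-1}}\Big)^{\alpha}.$$

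We have no closed form for $I$, but up to $o(1)$ it can be expressed through integrals of fixed dimension; see the final remark.

The representation by ordered steps and empty balls, and the bounded overlap of these balls, are taken from [6]. The use of a renewal equation for irreducible pieces comes from Ornstein–Zernike theory [3, 5]. The main new ingredients are a sharp volume inequality and the analysis of a renewal equation in which the step length varies.

In Section 2 we prove both theorems, assuming an estimate for a Laplace transform. That estimate is proved in Section 3.

**2. Proofs of Theorems 1.1 and 1.2.** The letters $c,C$ denote positive constants depending only on $d$, which may change from line to line.

Call a finite sequence a *valley* if it is nonincreasing up to some index and nondecreasing from there on. A *chain* $\gamma$ consists of points $s_0,\dots,s_n$, $n\ge1$, and a valley of positive radii $\rho_0,\dots,\rho_n$, such that the step $x_i=s_i-s_{i-1}$ has length $r_i=\max(\rho_{i-1},\rho_i)$. We identify translates and take $s_0=0$. Write

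$$t_i=s_i\cdot\mathbf e,\qquad B_i=B(s_i,\rho_i),\qquad a=\min_i\rho_i,\qquad H=V\Big(\bigcup_iB_i\Big)-\pi_da^d.$$

The chain is *admissible* if $s_j\notin B_i$ for $i\ne j$. For $z\in\mathbb C$, its weight is

$$W_z(\gamma)=\mathbf 1\{\gamma\text{ is admissible}\}\,e^{zt_n-H}.$$

Each edge of $\mathcal G_d$ is the shortest edge at one of its endpoints. Hence, almost surely, $\mathcal G_d$ is a forest and the edge lengths along a self-avoiding path form a valley. Given points whose step lengths are distinct and form a valley, let $\rho_i$ be the length of the shortest step at $s_i$. We call the result a *full chain*.

Let $p(\gamma)$ be the probability that a full chain is a path in the nearest-neighbor graph of $X\cup\{s_1,\dots,s_n\}$. Call a ball empty if its center is its only point of the configuration. If step $k$ is the shortest, then $\gamma$ is a path exactly when all its balls are empty, except possibly one of $B_{k-1},B_k$. This forces admissibility: if the exceptional ball contained another point $s_j$, then $B_j$ would contain its center. By inclusion–exclusion,

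$$e^{-\pi_da^d}W_0\le p\le(2-e^{-\pi_da^d})W_0,\tag{3}$$

and the left side is the probability that all the balls are empty.

We use the Mecke formula [7, Theorem 4.4]: for $f\ge0$, the expected sum of $f(s_1,\dots,s_n,X)$ over distinct nonzero points of $X$ equals $\int Ef(s_1,\dots,s_n,X\cup\{s_1,\dots,s_n\})\,ds$. Accordingly, let $\nu$ be the measure $\sum_nW_0\,dx_1\cdots dx_n$ on full chains, and put

$$G(z)=\int e^{zt_n}\,d\nu.$$

Since $k$ distinct numbers have $2^{k-1}$ valley orderings, every measurable $S\subset\mathbb R^d$ satisfies

$$\int_{S^k}\mathbf 1\{|x_1|,\dots,|x_k|\text{ is a valley}\}\,dx\le\frac{(2V(S))^k}{k!}.\tag{4}$$

The theorems rest on four propositions.

PROPOSITION 2.1. *There is $c_0\in(0,\kappa]$ such that every admissible chain satisfies*

$$H\ge\sum_{i=1}^nr_i^{d-1}\big(\kappa y_i+c_0(r_i-y_i)\big),\qquad\text{where } y_i=\max_{j\le i}t_j-\max_{j<i}t_j\in[0,r_i].$$

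*In particular, $H\ge c_0\sum r_i^d$.*

For $\lambda>0$ put

$$R=(\lambda/\kappa)^{1/(d-1)},\qquad \Lambda=e^{-\omega R^d}\Big(\frac{(d-1)^2\kappa\lambda^d}{(2\pi)^{d-1}}\Big)^{\alpha/2}.$$

PROPOSITION 2.2. *For each large $\lambda$ there is an analytic function $\Psi$ on the disc $|z-\lambda|\le\lambda^{-2}$, real for real $z$, such that the following hold uniformly as $\lambda\to\infty$.*

(i) *$\Psi(z)=\Phi_0(z)+O(e^{-c\lambda R}\Phi_0(\lambda))$, and $\Psi(z)=\Phi(z)+o(1)$ for real $z$.*

(ii) *$G(z)=(\frac12+o(1))\Gamma(1+\alpha)^2\Lambda^2e^{\Psi(z)}$. The same holds if $\nu$ is restricted to chains with $\max r_i\le R$ and $a\le\lambda^{-1/2}$.*

(iii) *For fixed $\eta\in(0,\frac12)$, chains with $r_n<(1-\eta)R$ contribute at most $G(\lambda)\exp(-e^{c_\eta\lambda R})$ to $G(\lambda)$, for some $c_\eta>0$.*

We now choose $\lambda$ in terms of $L$. The function $\lambda r-\kappa r^d$ has its maximum $\bar h=(d-1)\kappa\bar r^d$ at $\bar r=(\lambda/(d\kappa))^{1/(d-1)}$. Laplace's method gives

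$$\Phi_0(\lambda)\sim\frac2{\sqrt{d-1}}\Big(\frac{2\pi\bar r}\lambda\Big)^{d/2}e^{\bar h},\qquad \Phi_0'(\lambda)\sim\bar r\,\Phi_0(\lambda),\qquad \sigma^2:=\Phi_0''(\lambda)\sim\bar r^2\Phi_0(\lambda).\tag{5}$$

Since $\bar r\lambda^{-2}\to0$, part (i) and Cauchy's estimates give

$$\Psi'(\lambda)\sim\Phi_0'(\lambda),\qquad \Psi''(z)\sim\sigma^2\quad\text{for }|z-\lambda|\le\tfrac12\lambda^{-2}.\tag{6}$$

The function $\Phi$ is convex by Hölder's inequality, finite by Proposition 2.1, and superlinear by (i). For the rest of this section, $\lambda$ is a maximizer in the definition of $I(L)$. It tends to infinity with $L$. Comparing $\lambda$ with $\lambda+u/\sigma$, for any fixed real $u$, gives $u(L-\Psi'(\lambda))/\sigma\le u^2/2+o(1)$. Hence, using (5) and (6),

$$L=\Psi'(\lambda)+o(\sigma)\sim\bar r\,\Phi_0(\lambda),\qquad\sigma^2\sim\bar rL,\qquad e^{\bar h}\sim b_dL(\log L)^{m_d}.\tag{7}$$

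In particular, $\lambda R=\kappa R^d\asymp\log L$.

Let $\phi(N)$ be the average of $e^{-N(1-v\cdot\mathbf e)}$ over unit vectors $v$. Then $\phi(N)\sim(2\pi/N)^{(d-1)/2}/(d\pi_d)$ as $N\to\infty$. Set

$$M=\frac{G(\lambda)e^{-\lambda L}}{\sqrt{2\pi}\,\sigma\lambda\,\phi(\lambda L)}.$$

PROPOSITION 2.3. *Uniformly for $|u|\le L^{1/5}$, we have $\nu(|s_n|>L+u)\sim e^{-\lambda u}M$. For fixed $\eta>0$, the chains with $|s_n|>L$ that fail to satisfy*

$$n\le L^2,\qquad a\le2\lambda^{-1/2},\qquad\max r_i\le(1+\eta)R\tag{8}$$

*have $\nu$-measure $o(M)$.*

PROPOSITION 2.4. $\tau_d(L)\sim M$.

PROOF OF PROPOSITION 2.1. Let $v(u)=V(\{x\in B(0,1):|x\cdot\mathbf e|<u/2\})$. This function is strictly concave on $[0,1]$, with $v(0)=0$ and $v(1)=\kappa$. So $v(u)\ge\kappa u$ on $[0,1]$, and $v(u)\ge\kappa u+c(1-u)$ on $[\frac1{16},1]$.

We construct a subset $U$ of $\bigcup B_i$. Call $x\cdot\mathbf e$ the *level* of $x$, and call $i$ a *record* if $i=0$ or $y_i>0$. Let $j<i$ be consecutive records, so that $t_i-t_j=y_i$. For $l=i,j$ put $\rho_l'=\min(\rho_l,r_i)$. Place in $U$

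- the part of $B(s_j,\rho'_j)$ with levels in $(t_j,\ t_j+\rho_j'y_i/(2r_i))$;
- the part of $B(s_i,\rho'_i)$ with levels in $(t_i-\rho_i'y_i/(2r_i),\ t_i)$.

The valley property gives $r_i\le\max(\rho_i,\rho_j)$. The two parts therefore have total volume

$$\tfrac12\big((\rho_i')^d+(\rho_j')^d\big)v(y_i/r_i)\ge r_i^dv(y_i/r_i)-\tfrac\kappa2|\rho_i^d-\rho_j^d|.$$

Finally, add the lower half of $B_0$ and the upper half of $B_k$, where $k$ is the last record. All these parts occupy disjoint sets of levels.

By the valley property, the sum of $|\rho_i^d-\rho_j^d|$ over consecutive records is at most $\rho_0^d+\rho_k^d-2a^d$. Also, as in [6, Lemma 2.4], each point lies in a bounded number of the balls, since the centers of any two of them subtend an angle greater than $\pi/3$ at that point. Hence

$$H\ge\sum_ir_i^dv(y_i/r_i)+\frac{\pi_d-\kappa}2(\rho_0^d-a^d)+c\sum_iV(B_i\setminus U).\tag{9}$$

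It remains to find the surplus $c_0r_i^{d-1}(r_i-y_i)$ for each step. If $y_i\ge r_i/16$, the first term of (9) supplies it. The steps with $\rho_i<r_i/2$ satisfy $\sum r_i^d\le2(\rho_0^d-a^d)$, so the second term supplies it for them. For any other step we have $\rho_i\ge r_i/2$ and $y_i<\rho_i/8$, and it suffices to prove $V(B_i\setminus U)\ge c\rho_i^d$.

Consider a level $t=t_i-\delta$ with $\rho_i/16<\delta<\rho_i/8$. The section of $U$ at this level is either empty or contained in one ball $B_j$ with $j\neq i$ and $t-t_j\le\rho_j/2$. In the second case, let $b$ be the radius of the section of $B_j$, so that $t-t_j\le b$. Let $b'$ be the distance between the centers of the sections of $B_i$ and $B_j$. If $b'\le b-\rho_i/2$, then $\rho_i\le2b$ and

$$|s_i-s_j|^2\le(b-\rho_i/2)^2+(t-t_j+\delta)^2\le\rho_j^2-b\rho_i+\rho_i^2/4+2b\delta+\delta^2<\rho_j^2,$$

contrary to admissibility. So $b'>b-\rho_i/2$.

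The section of $B_i$ has radius at least $0.99\rho_i$. We have just shown that $U$ misses a cap of it cut off at distance $\rho_i/2$ from its center. This cap has $(d-1)$-volume at least $c\rho_i^{d-1}$. Integration over $\delta$ completes the proof. □

PROOF OF PROPOSITION 2.3. Consider the probability measure $P_\lambda=e^{\lambda t_n}\nu/G(\lambda)$. By Proposition 2.2(ii), (6) and (7), the characteristic function of $t_n-L$ is

$$(1+o(1))\exp\{i\theta\,o(\sigma)-(1+o(1))\sigma^2\theta^2/2\},\qquad|\theta|\le\tfrac12\lambda^{-2}.$$

Let $\mathfrak m_L$ be $\sqrt{2\pi}\,\sigma L^{-1/5}$ times the law of $(t_n-L)/L^{1/5}$. Note that $\lambda^2\ll L^{1/5}\ll\sigma$. Fourier inversion and dominated convergence give $\int f\,d\mathfrak m_L\to\int f\,dx$ for every continuous integrable $f$ whose Fourier transform has compact support. Apply this to $e^{ivx}f_0(x)$, where $f_0$ is a strictly positive such function, and use Lévy's continuity theorem. This standard argument [2, Chapter 10] shows that $\mathfrak m_L$ converges vaguely to Lebesgue measure.

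By rotation invariance and Markov's inequality,

$$P_\lambda\big(|s_n|-t_n>\lambda^2\,\big|\,|s_n|=x\big)\le e^{-\lambda^3/2}\frac{\phi(\lambda x/2)}{\phi(\lambda x)}\le Ce^{-\lambda^3/2}=o(1/\sigma).$$

So the vague convergence also holds with $|s_n|$ in place of $t_n$. The restricted measure in Proposition 2.2(ii) has the same limit. Hence the part of the measure coming from chains with $\max r_i>R$ or $a>\lambda^{-1/2}$ converges vaguely to zero.

We now use scaling to obtain pointwise convergence. Write a full chain as $x\hat\gamma$, where $x=|s_n|$, and call $\hat\gamma$ its *shape*. By Proposition 2.1 and the count used in (4), $\int e^{n+H/2}d\nu<\infty$. Thus chains with $x\ge L/2$ and $n+L^dH(\hat\gamma)>L^{3/2}$ have measure at most $Ce^{-cL^{3/2}}$. Since $M\ge e^{-2\lambda L}$, we may discard these shapes.

For a rotation-invariant set $\mathcal A$ of remaining shapes, let $g_{\mathcal A}$ be the density of $|s_n|$ under $\nu$ restricted to $\mathcal A$. Then $e^{\lambda x}g_{\mathcal A}(x)$ is a mixture of the functions

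$$x^{nd-1}\exp\{\lambda x-x^dH(\hat\gamma)\}.$$

On $|x-L|\le3L^{1/5}$, their logarithms have second derivative $O(L^{-1/2})$. Each is therefore an exponential function times $1+O(L^{-1/10})$. So the mixture is a convex function times $1+o(1)$.

The corresponding density under $P_\lambda$ is $e^{\lambda x}g_{\mathcal A}(x)\phi(\lambda x)/G(\lambda)$. Nonnegative convex functions that converge vaguely to a constant on an open interval converge locally uniformly. When $\mathcal A$ consists of all remaining shapes, we conclude that

$$g_{\mathcal A}(x)\sim\lambda Me^{-\lambda(x-L)}\qquad\text{uniformly for }|x-L|\le2L^{1/5}.$$

Next let $\mathcal A$ consist of the remaining shapes for which $L\hat\gamma$ has $a>\frac32\lambda^{-1/2}$ or $\max r_i>(1+\eta/2)R$. The vague limit is now zero, so $g_{\mathcal A}(x)=o(\lambda Me^{-\lambda(x-L)})$ in the same range. In that range, these shapes account for all remaining violations of (8).

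Finally, $e^N\phi(N)$ is increasing. Every rotation-invariant set $\mathcal B$ of chains therefore satisfies

$$\nu(\mathcal B,\ |s_n|>x)\le\frac{e^{-\lambda x}}{\phi(\lambda x)}\int_{\mathcal B}e^{\lambda t_n}d\nu.\tag{10}$$

This shows that $|s_n|>L+2L^{1/5}$ is negligible. Both assertions follow by integration. □

PROOF OF PROPOSITION 2.4. The Mecke formula, (3) and Proposition 2.3 give $\tau_d(L)\le(1+o(1))M$.

For the lower bound, fix a small $\eta\le1/100$. Put $R_\pm=(1\pm\eta)R$ and $m=\lceil(\log L)^2\rceil$. Call a full chain *good* if $|s_n|>L$, (8) holds, and

(a) its last $m^2$ steps have length at least $R_-$;

(b) $|s_i|\le L-mR_+$ for $i\le n-m^2$;

(c) $|s_i|\le L+R/10$ for all $i$.

We first show that good chains have measure $(1+o(1))M$. Let $\gamma$ satisfy (8), and let $\gamma'$ be the full chain on an initial segment of its points. Deleting points preserves the edges between those that remain. Hence

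$$W_0(\gamma)\le2p(\gamma)\le2p(\gamma')\le4W_0(\gamma').$$

We bound each failure by choosing an initial segment and integrating out the later steps with (4).

If (a) fails, some initial segment ends beyond distance $L-m^2R_+$ with a step shorter than $R_-$. By (10) and Proposition 2.2(iii), such chains have measure at most

$$L^Ce^{\lambda m^2R_+}\exp(-e^{c_\eta\lambda R})M=o(M).$$

By Proposition 2.3, the chains for which (b) fails have measure at most

$$Ce^{\lambda mR_+}M\sum_{k\ge m^2}\frac{(C\log L)^k}{k!}=o(M).$$

If only (c) fails, some initial segment ends beyond $L+R/10$, and all later steps have lengths in $[R_-,R_+]$. These chains have measure at most $CM\exp(-\kappa R^d/10+C\eta R^d)$. This is $o(M)$ for small $\eta$.

Let $N$ count the good chains in $X$ all of whose balls are empty. By (3), $EN\sim M$. Since $\tau_d(L)\ge EN-E\binom N2$, it remains to show $E\binom N2=o(M)$.

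Any two counted chains are paths from the origin in a forest. They can be named $\gamma,\gamma'$ so that $\gamma'$ follows $\gamma$ to some $s_i$ and then visits $k\ge1$ points outside $\gamma$. Apply the Mecke formula to $\gamma$ and these $k$ points. By (4), the terms with $k>m$ contribute at most

$$(L^2+1)\,EN\sum_{k>m}\frac{(C\log L)^k}{k!}=o(M).$$

If $k\le m$, then (b) leaves at most $m^2$ choices of $i$, and the new steps have lengths in $[R_-,R_+]$. Let $B(s',\rho')$ be the last ball of $\gamma'$, and put $\xi=s'+\rho's'/|s'|$. Every point $s_j$ of $\gamma$ satisfies $|s_j-s'|\ge\rho'$ and $|s_j|\le|s'|+R/10$. Therefore

$$|\xi-s_j|^2\ge2(\rho')^2-\rho'R/5\ge(1.3R)^2.$$

Thus $B(s',\rho')\cap B(\xi,R/4)$ misses every ball of $\gamma$. This set must contain no point of $X$, and its volume is at least $cR^d$, with $c$ independent of $\eta$. The terms with $k\le m$ consequently contribute at most $m^2e^{C\eta R^d-cR^d}EN$. This is $o(M)$ for small $\eta$. □

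PROOF OF THEOREM 1.2. Propositions 2.2 and 2.4, together with (7), give

$$\tau_d(L)\sim\frac{d\pi_d\,\Gamma(1+\alpha)^2}{2(2\pi)^{d/2}}\,\Lambda^2\lambda^{(d-3)/2}\,\bar r^{-1/2}L^{(d-2)/2}e^{-I(L)}.$$

Substitute $\lambda=c_d\bar h^{(d-1)/d}$, $\bar r^d=\bar h/((d-1)\kappa)$ and $2\omega R^d=\beta\bar h$. Then use the last relation in (7). □

PROOF OF THEOREM 1.1. By Theorem 1.2, $-\log\tau_d(L)=I(L)+O(\log L)$. We have $\Phi(\lambda)\sim L/\bar r$ and $\lambda\bar r=d\bar h/(d-1)$. Hence

$$I(L)=\lambda L\Big(1-\frac{d-1+o(1)}{d\bar h}\Big)=c_dL(\bar h-1+o(1))^{(d-1)/d},$$

and (7) yields (2).

The maximizers defining $I(L)$ and $I_0(L)$ both satisfy $\bar r\,\Phi_0\sim L$. By Proposition 2.2(i), $\Phi-\Phi_0=O(L^{1-\delta})$ at both of them. So $I(L)-I_0(L)=O(L^{1-\delta})$. □

**3. Proof of Proposition 2.2.** In this section $\lambda$ is large, and all estimates are uniform for $|z-\lambda|\le\lambda^{-2}$. Put $\varepsilon=c_0/(2\kappa)\le\frac12$ and

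$$h(r)=\lambda r-\kappa r^d\quad(r\le R),\qquad h(r)=-\varepsilon\lambda(r-R)\quad(r>R).$$

For $0\le y\le r$,

$$\lambda y-r^{d-1}(\kappa y+c_0(r-y))\le h(r)-\varepsilon\lambda(r-y).$$

For $r\le R$ this follows from $\kappa r^{d-1}\le\lambda$. For $r>R$, add the two inequalities

$$(\kappa r^{d-1}-\lambda)y\ge\varepsilon\lambda(r-R)\frac yr,\qquad c_0r^{d-1}(r-y)\ge\varepsilon\lambda(r-y)+\varepsilon\lambda(r-R)\frac{r-y}r.$$

Since $t_n\le\sum y_i$, Proposition 2.1 now gives

$$|W_z(\gamma)|\le\prod_i\exp\{h(r_i)+r_i\lambda^{-2}-\varepsilon\lambda(r_i-x_i\cdot\mathbf e)\}.\tag{11}$$

A set $A\subset\{1,\dots,n-1\}$ cuts $\gamma$ into a family $\gamma/A$ of consecutive chains, which inherit their radii. Define $J_z$ by the first formula below. The second then follows by inclusion–exclusion.

$$J_z(\gamma)=\sum_A(-1)^{|A|}\prod_{\gamma'\in\gamma/A}W_z(\gamma'),\qquad W_z(\gamma)=\sum_A\prod_{\gamma'\in\gamma/A}J_z(\gamma').\tag{12}$$

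LEMMA 3.1. *If $n\ge2$ and $J_z(\gamma)\ne0$, then*

$$\sum_i(r_i-x_i\cdot\mathbf e)+\sum_i|\rho_i-\rho_{i-1}|\ge\frac1{100}\sum_ir_i.$$

PROOF. Call $k\in\{1,\dots,n-1\}$ a *cut* if $B_i\cap B_j\subset B_k$ whenever $i<k<j$. A chain with a cut is admissible exactly when its two parts are. Also, $H$ is additive over the two parts, because by the valley property their minimal radii are $a$ and $\rho_k$, in some order. The same holds for every subchain having $k$ in its interior. So the terms $A$ and $A\cup\{k\}$ in $J_z$ cancel. Thus $\gamma$ has no cut.

Put $D_l=r_l-x_l\cdot\mathbf e+|\rho_l-\rho_{l-1}|$. Fix $i<k<j$, let $S=\sum_{i<l\le j}r_l$, and suppose that $\sum_{i<l\le j}D_l\le S/50$. Then $|s_j-s_i|\ge0.98S$, and $\rho_i,\dots,\rho_j$ are all within $S/50$ of $S/(j-i)$.

If $j-i\ge3$, it follows that $B_i\cap B_j=\emptyset$. If $j-i=2$, then $s_k$ and all points of $B_i\cap B_j$ lie within $S\sqrt{0.52^2-0.49^2}<0.18S$ of the midpoint of $s_i$ and $s_j$. Since $\rho_k\ge0.48S$, we again have $B_i\cap B_j\subset B_k$.

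As there is no cut, the intervals $(i,j]$ on which $\sum D_l>\sum r_l/50$ cover $\{1,\dots,n\}$. A minimal subcover uses each index at most twice. Summing over it proves the lemma. □

Put $q(r)=2d\pi_dr^{d-1}e^{h(r)-\varepsilon\lambda r/200}$. Let $j_n(\rho_0,\dots,\rho_n)$ be the integral of $J_z$ over chains with the given radii, using surface measure for each step. By (11) and Lemma 3.1,

$$|j_n|\le e^{\varepsilon\lambda\sum|\rho_i-\rho_{i-1}|}\prod_iq(r_i),\qquad n\ge2.\tag{13}$$

For one step, put $w_z(r)=e^{-\kappa r^d}\int_{|x|=r}e^{zx\cdot\mathbf e}$. If $|x|=r\ge s$, the sphere of radius $s$ about $x$ meets $B(0,r)$ in a cap of half-angle $\arccos(s/(2r))\in[\frac\pi3,\frac\pi3+C\frac{r-s}r]$. Integrating over $s\in[u,r]$ gives

$$j_1(r,u)=w_z(r)e^{-\omega(r^d-u^d)-\Delta},\qquad0\le\Delta\le Cr^{d-2}(r-u)^2.\tag{14}$$

For $r>u$ define

$$K(r,u)=j_1(r,u)+\sum_{n\ge2}\int_{r>\rho_1>\dots>\rho_{n-1}>u}j_n(r,\rho_1,\dots,\rho_{n-1},u)\,d\rho.$$

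By (13),

$$|K-j_1|\le Q(r,u):=q(r)\exp\Big\{\varepsilon\lambda(r-u)+\int_u^rq\Big\},\qquad|K|\le\bar K:=|w_z(r)|+Q(r,u).$$

We need some elementary estimates. Write

$$w(r)=w_\lambda(r)=d\pi_dr^{d-1}\phi(\lambda r)e^{\lambda r-\kappa r^d},\qquad T(u,r)=\int_u^rw,\qquad T(u)=T(u,\infty),$$

and set $R_0=d\lambda^{-1}\log(\lambda/\log\lambda)$. Recall that $\phi(N)\asymp(1+N)^{-(d-1)/2}$ and $R=O(\lambda)$. On $(0,R]$ we have $q\le Ce^{-c\lambda r}w$ and $w_z=(1+O(1/\lambda))w$. On $[R_0,R]$ we have $|w_z'|\le C\lambda w$. Also $w(R_0)\asymp\lambda(\log\lambda)^{-(d+1)/2}$, and

$$R_0w(R_0)\to0,\qquad w(r)\le Cw(R_0)e^{-\lambda(R_0-r)}\quad(r\le R_0).\tag{15}$$

Let $\ell$ be a large constant multiple of $\lambda^{-1}\log\lambda$. Since $h(r)\ge\lambda r(1-r/R)$ on $[0,R]$, we have $w\ge\lambda^4$ on $[\ell,R-\ell]$. For fixed $C'$, we also have $w\ge10C'\lambda$ on $[R_0+O(\lambda^{-1}\log\log\lambda),R-\ell]$. Now $\lambda R_0\gg\log\log\lambda$ and $\lambda R\gg\log\lambda$. Hence, for fixed $C',c'>0$, large $\lambda$ and $R_0\le u\le r\le R$,

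$$r-u\le2\ell+\lambda^{-4}T(u,r),\qquad C'\lambda(r-u)\le c'\lambda r+\tfrac1{10}T(u,r).\tag{16}$$

Since $R^{d-2}\ell^2\to0$, Taylor expansion on $|u-R|\le\ell$ gives

$$w(u)\sim w(R)e^{(d-1)\lambda(R-u)},\qquad\omega(R^d-u^d)=\alpha(d-1)\lambda(R-u)+o(1).$$

Here $w(R)\sim(2\pi R/\lambda)^{(d-1)/2}=O(1)$. It follows that $T(R)\sim w(R)/((d-1)\lambda)\to0$ and $\Lambda\sim e^{-\omega R^d}T(R)^{-\alpha}$. As $T(R-\ell)\ge c\lambda^3\gg R^d$, we obtain

$$e^{-\omega u^d}\sim\Lambda T(u)^\alpha\ \text{ on }[R-\ell,R],\qquad e^{-\omega u^d}\le C\Lambda e^{T(u)/10}\ \text{ on }[R_0,R].\tag{17}$$

Finally, (16) and the definition of $q$ give

$$\bar K(r,u)\le Cw(r)e^{T(u,r)/5}\quad(R_0\le u\le r\le R),\qquad\int_{\max(u,R)}^\infty\bar K(r,u)\,dr=o(1)e^{T(u)/5}\quad(u\ge R_0).\tag{18}$$

Next consider equal radii $r\in[R_0,R]$, and write $j_n(r)=j_n(r,\dots,r)$. We solve

$$\mu=w_z(r)+\sum_{n\ge2}j_n(r)\mu^{1-n}.\tag{19}$$

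For $|\mu|\ge2q(r)$, the sum has modulus at most $q(r)=o(w(r))$. By Rouché's theorem there is exactly one solution $\mu_z(r)$ in this region. It is a simple root, analytic in $z$ and positive for real $z$, and $|\mu_z-w_z|\le q$. By (12),

$$1+\sum_{n\ge1}e^{\pi_dr^d}Z_n(z,r)\xi^n=\Big(1-\sum_{n\ge1}j_n(r)\xi^n\Big)^{-1}.\tag{20}$$

So $\mu_z(r)=\limsup Z_n(z,r)^{1/n}$ for real $z$.

The next two lemmas compare slowly varying radii with equal radii.

LEMMA 3.2. *Let $R_0\le u<u+\delta\le R$ and $\delta\le1/\lambda$, and put $\theta=\lambda\delta\log(u/\delta)$. If $n\ge2$ and $u+\delta\ge\rho_0\ge\dots\ge\rho_n\ge u$, then*

$$|j_n(\rho_0,\dots,\rho_n)-j_n(u)|\le\theta(Cq(u))^n.$$

*On $[u,u+\delta]$, the function $\mu_z$ varies by at most $C\theta w(u)$, and $\mu_z-w_z$ varies by at most $C\theta q(u)$.*

PROOF. We first show that independent uniform unit vectors satisfy

$$P\big(\big||v_1+\dots+v_k|-1\big|\le b\big)\le Cb\log(1/b),\qquad k\ge2,\quad 0<b<\tfrac12.\tag{21}$$

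A coordinate of $v_k$ has density at most $C(1-t^2)^{-1/2}$. Given $x=|v_1+\dots+v_{k-1}|$, the event confines one coordinate of $v_k$ to within $3b/(2x)$ of $-x/2$. Its conditional probability is thus at most

$$Cb\big((x+b)^{-1}+(|x-2|+b)^{-1/2}\big).$$

Conditioning on all summands but one gives $P(x\le s)\le Cs$ and $P(|x-2|\le s)\le C\sqrt s$. Taking expectations proves (21).

Now fix the step directions $v_1,\dots,v_n$. Compare the chain with radii $\rho_i$ to the chain with all radii $u$. We may assume that $J_z\neq0$ for at least one of them. Lemma 3.1 then gives $u\sum(1-v_i\cdot\mathbf e)\ge nu/100-3n\delta$. By (11), each product defining $J_z$, for either chain and multiplied by the Jacobian $\prod r_i^{d-1}$, has modulus at most $(Cq(u))^n$.

Corresponding centers differ by at most $n\delta$. Since $u^{d-1}$ and $1/u$ are $O(\lambda)$, the exponents of corresponding products, including the Jacobians, differ by at most $Cn^2\lambda\delta$. The admissibility indicators agree unless

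$$\big||v_{i+1}+\dots+v_j|-1\big|\le(n+1)\delta/u\quad\text{for some }j\ge i+2.$$

By (21), such directions have probability at most $Cn^3\theta$. Integrating, and absorbing powers of $n$ into $C^n$, proves the first assertion.

Subtracting the equations (19) at $r\in[u,u+\delta]$ and at $u$ now gives

$$|(\mu_z-w_z)(r)-(\mu_z-w_z)(u)|\le Cq(u)\big(\theta+|\mu_z(r)-\mu_z(u)|/w(u)\big).$$

The other assertions follow from $|w_z(r)-w_z(u)|\le C\theta w(u)$ and $q=o(w)$. □

LEMMA 3.3. *For $R_0\le u<r\le R$ put*

$$D(r,u)=\big(K(r,u)e^{\omega(r^d-u^d)}-\mu_z(r)\big)e^{-\int_u^r\mu_z}.$$

*Then, uniformly,*

$$|D(r,u)|\le o(1)\,w(r)e^{-T(u,r)/2},\qquad\int_{R_0}^Rw(u)\Big|\int_u^RD(r,u)\,dr\Big|\,du=o(1).$$

PROOF. Write $D=D_1+D_2$, where $D_1=w_z(r)(e^{-\Delta}-1)e^{-\int_u^r\mu_z}$. Since $\operatorname{Re}\mu_z\ge0.9w$, (14) and (16) give

$$|D_1|\le CR^{d-2}(r-u)^2w(r)e^{-0.9T(u,r)},\qquad|D_2|\le Ce^{-c\lambda r}w(r)e^{-T(u,r)/2}.\tag{22}$$

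The first assertion follows from (22) and (16).

For the second assertion, we treat $D_1$ first. Write $(r-u)^2=2\iint_{u<s<s'<r}ds\,ds'$, and integrate first in $u$ and $r$. Using $w\ge\lambda^4$ on $[\ell,R-\ell]$, we get

$$\iint w(u)|D_1|\,dr\,du\le CR^{d-2}\iint_{R_0<s<s'<R}e^{-T(s,s')/2}\,ds\,ds'\le CR^{d-2}(\ell^2+R\lambda^{-4})=o(1).$$

For $D_2$, put $N=\lambda u$. Since $\lambda R_0\to\infty$, it is enough to prove

$$w(u)\Big|\int_u^RD_2(r,u)\,dr\Big|\le C\lambda e^{-cN}.\tag{23}$$

If $w(u)\le\lambda N^2$, this follows from (22). Otherwise put $\delta=N^2/w(u)<1/\lambda$. Then $u+\delta\le R$, because $w$ is bounded on $[R-1/\lambda,R]$. Since $w(u)\le e^{CN}$, Lemma 3.2 applies with $\theta\le C\lambda N^3/w(u)$. It shows that, for $r\in[u,u+\delta]$, the function $D_2(r,u)$ differs from

$$D_3(r,u)=\Big(\sum_{n\ge2}j_n(u)\frac{(r-u)^{n-1}}{(n-1)!}+w_z(u)-\mu_z(u)\Big)e^{-(r-u)\mu_z(u)}$$

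by at most $C\theta N^2q(u)e^{-cw(u)(r-u)}$. This difference contributes at most $C\lambda N^5e^{-cN}$ to the left side of (23).

On $[u,u+\delta]$ we have $w\asymp w(u)$, so $T(u,u+\delta)\ge cN^2$. The integrals of $|D_2|$ and $|D_3|$ beyond $u+\delta$ are therefore $O(e^{-cN^2})$. Finally, $\int_u^\infty D_3(r,u)\,dr=0$ by (19). This proves (23). □

PROOF OF PROPOSITION 2.2. Define $\Psi(z)=2\int_{R_0}^R\mu_z(r)\,dr$. Then $|\Psi-\Phi_0|\le2\int_{R_0}^Rq+o(1)$. Splitting this integral at $\bar r/2$ and using (5) gives the first part of (i). For real $z$, (11) gives

$$\limsup_nZ_n(z,r)^{1/n}\le d\pi_dr^{d-1}\phi(\varepsilon\lambda r)e^{h(r)+r\lambda^{-2}}.$$

The integral of the right side outside $[R_0,R]$ is $O(T(0,R_0)+T(R))=o(1)$. This completes (i).

Let $\chi$ be the indicator of $(0,\infty)$, of $(0,R]$, or of $(0,(1-\eta)R)$. Put $\vartheta=1$ in the first two cases and $\vartheta=e^{-T((1-\eta)R)/2}$ in the third. Define

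$$F(u)=\chi(u)+\sum_{n\ge1}\int_{|x_1|>\dots>|x_n|>u}\chi(|x_1|)\,W_z\,dx_1\cdots dx_n,$$

where the chain has radii $|x_1|,\dots,|x_n|,u$. By (11), $F$ is bounded for each $\lambda$. Separating the last factor in the second formula of (12) gives the renewal equation

$$F(u)=\chi(u)+\int_u^\infty K(r,u)F(r)\,dr.\tag{24}$$

By (18), $|F|\le2$ on $[R,\infty)$. In the third case $F=0$ there.

*Solving the renewal equation.* On $[R_0,R]$ put

$$E(u)=e^{\int_u^R\mu_z},\qquad Y(u)=\frac{e^{-\omega u^d}F(u)}{E(u)},\qquad b(u)=\frac{e^{-\omega u^d}}{E(u)}\Big(\chi(u)+\int_R^\infty K(r,u)F(r)\,dr\Big).$$

Write $DY(u)=\int_u^RD(r,u)Y(r)\,dr$ and $f=b+DY$. Then (24) reads

$$Y(u)=f(u)+\int_u^R\mu_z(r)e^{-\int_u^r\mu_z}Y(r)\,dr.$$

The last integral has derivative $-\mu_zf$ and vanishes at $R$. Therefore

$$Y(u)=f(u)+\int_u^R\mu_zf.\tag{25}$$

Substituting this into $DY$ gives

$$DY(u)=Df(u)+\Big(\int_u^R\mu_zf\Big)\int_u^RD(r,u)\,dr-\int_u^RD(r,u)\Big(\int_u^r\mu_zf\Big)dr.$$

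Use the norm $\|f\|=\int_{R_0}^Rw|f|$. The middle term has norm $o(\|f\|)$ by the second assertion of Lemma 3.3. So do the other two terms, by its first assertion and Fubini's theorem. Thus $\|f-b\|\le o(1)\|f\|$, and hence $\|f-b\|\le o(1)\|b\|$. Lemma 3.3 also gives $\sup|DY|\le o(1)\sup|Y|$. From (25) we conclude that, uniformly in $u$,

$$Y(u)=b(u)+\int_u^R\mu_zb+o\big(\|b\|+\sup|b|\big).$$

By (17) and (18), $|b(u)|\le C\Lambda e^{-T(u)/2}$. In the third case $b$ vanishes above $(1-\eta)R$. So $|Y|\le C\vartheta\Lambda$ in all three cases.

In the first two cases, (17) and (18) also give $b(u)\sim\Lambda T(u)^\alpha e^{-T(u)}$ whenever $T(u)$ stays in a compact subset of $(0,\infty)$. Dominated convergence in the variable $T(u)$ yields

$$Y(u)=(\Gamma(1+\alpha)+o(1))\Lambda,\qquad R_0\le u\le R/2.\tag{26}$$

*A bound for all radii.* Put $\Omega=\vartheta\Lambda|E(R_0)|$, which is at least $1$ for large $\lambda$. Let $\bar F(u)=|F(u)|+\int_u^\infty\bar K(r,u)|F(r)|\,dr$. We claim that

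$$\bar F(u)\le C\Omega e^{-0.8T(R_0,u)}\quad(u\ge R_0),\qquad\bar F(u)\le C\Omega e^{\lambda(R_0-u)/2}\quad(u<R_0).\tag{27}$$

On $[R_0,R]$, the first bound holds for $|F|$ because $|Y|\le C\vartheta\Lambda$ and $\omega u^d\le C+T(R_0,u)/10$. It holds for $|F|$ beyond $R$ because $\Lambda e^{\omega R^d}\ge1$ and $T(R)\to0$. By (18), it then holds for $\bar F$.

For $u<R_0$ we have

$$\bar K(r,u)\le2e^{\lambda(R_0-u)/2}\bar K(r,R_0)\quad(r>R_0),\qquad \bar K(r,u)\le Cw(r)e^{\lambda(r-u)/2}\quad(r\le R_0).$$

By (24), the finite number $S=\sup_{u<R_0}e^{-\lambda(R_0-u)/2}\bar F(u)$ therefore satisfies $S\le C\Omega+CT(0,R_0)S$. Since $T(0,R_0)\to0$ by (15), this proves (27).

*Joining the two sides.* Expand the weight of a full chain by (12), and single out the factor containing its shortest step. The radii decrease on the left of that factor and increase on its right. Reversing the order of the steps and radii preserves $W_z$, so the sum over either side is a value of $F$.

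Let $F_1,F_2$ correspond to choices $\chi_1,\chi_2$, and let $a_0\in\{\lambda^{-1/2},\infty\}$. We obtain

$$\int\chi_1(r_1)\chi_2(r_n)\mathbf 1\{a\le a_0\}e^{zt_n}\,d\nu=\int_0^{a_0}w_zF_1F_2+O\Big(\int_0^\infty q\bar F_1\bar F_2\Big).\tag{28}$$

The main term comes from middle factors with one step. The error term bounds all other middle factors, by (13).

By (15) and (27), the right side of (28) is $O(\Omega_1\Omega_2)$. Moreover, the error term and the part of the main integral outside $[R_0,\lambda^{-1/2}]$ are $o(\Omega_1\Omega_2)$. Here we use $q=o(w)$ on $[R_0,R]$, together with $\int_R^\infty q\to0$ and $T(R_0,\lambda^{-1/2})\to\infty$.

For the first two choices of $\chi$, (26) shows that the remaining integral equals

$$\Gamma(1+\alpha)^2\Lambda^2E(R_0)^2\int_{R_0}^{\lambda^{-1/2}}(1+o(1))\mu_z(u)e^{-2\int_{R_0}^u\mu_z}\,du=\big(\tfrac12+o(1)\big)\Gamma(1+\alpha)^2\Lambda^2e^{\Psi(z)}.$$

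Since the longest step is the first or the last, this proves (ii).

For (iii), take $z=\lambda$, $a_0=\infty$, $\chi_1=1$ and the third choice for $\chi_2$. Then (28) is at most $CG(\lambda)e^{-T((1-\eta)R)/2}$. The bound $h(r)\ge\lambda r(1-r/R)$ shows that $T((1-\eta)R)$ is exponentially large in $\lambda R$, and (iii) follows. □

REMARK. Taking the residue at $\xi=1/\mu_\lambda$ in (20), and bounding the remaining contour integral on $|\xi|=1/(2q)$, gives $Z_{k+1}/Z_k=\mu_\lambda+O(w(q/w)^k)$ on $[R_0,R]$ for fixed $k$. For a sufficiently large $k=k(d)$, the error has integral $o(1)$. Hence

$$\Phi(\lambda)=2\int_{R_0}^R\frac{Z_{k+1}(\lambda,r)}{Z_k(\lambda,r)}\,dr+o(1),\qquad\lambda\to\infty.$$

Theorem 1.2 therefore remains true with this integral in place of $\Phi$, the supremum being taken over large $\lambda$.

## REFERENCES

[1] BASDEVANT, A.-L., COUPIER, D., GOUÉRÉ, J.-B. and THÉRET, M. (2026). The $K$-th nearest neighbor random walk on a Poisson point process gets trapped. arXiv:2606.11271.

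[2] BREIMAN, L. (1968). *Probability*. Addison-Wesley, Reading, MA.

[3] CHAYES, J. T. and CHAYES, L. (1986). Ornstein–Zernike behavior for self-avoiding walks at all noncritical temperatures. *Comm. Math. Phys.* **105** 221–238.

[4] HÄGGSTRÖM, O. and MEESTER, R. (1996). Nearest neighbor and hard sphere models in continuum percolation. *Random Structures Algorithms* **9** 295–315.

[5] IOFFE, D. and VELENIK, Y. (2008). Ballistic phase of self-interacting random walks. In *Analysis and Stochastics of Growth Processes and Interface Models*. Oxford Univ. Press. arXiv:0710.3095.

[6] KOZAKOVA, I., MEESTER, R. and NANDA, S. (2006). The size of components in continuum nearest-neighbor graphs. *Ann. Probab.* **34** 528–538.

[7] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[8] NANDA, S. and NEWMAN, C. M. (1999). Random nearest neighbor and influence graphs on $\mathbb Z^d$. *Random Structures Algorithms* **15** 262–278.
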